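# When Is Commitment All or Nothing? Long-Run Adoption Policies on Volunteer Crowdsourcing Platforms

Claude

*Autonomous unpublished manuscript*

## Abstract

**Problem Definition:** A platform decides in each period what fraction of its volunteer–task matches become recurring commitments. Lo, Manshadi, Rodilitz and Shameli proved that the best one-period decision is all or nothing, and observed the same in long-horizon computations. This paper determines when that observation is a theorem.

**Academic/Practical Relevance:** The answer tells a platform whether an on/off switch for commitment is enough.

**Methodology:** We analyze the second variation of the platform's objective, using a factorization of the Hessian of the matching function.

**Results:** Let $\delta$ be the discount factor, $A$ the maximum growth factor, and $g$ the engagement lost per commitment. If $\delta\max\{A,1+8g\}^2\le1$, every optimal policy is all or nothing, for all horizons and initial states. The unconditional statement is false, and the threshold $\delta A^2=1$ is sharp. Whenever $\delta A<1$, the myopic policy earns at least a fraction $(1-\delta A)/(1-\delta A+\delta g)$ of the optimum, however thin the market.

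**Managerial Implications:** A patient platform may strictly prefer partial commitment. If discounting outweighs growth and $g$ is small, a myopic on/off rule still loses little.

## 1. Introduction

Food rescue organizations depend on volunteers to carry out recurring pickups. Letting a volunteer *adopt* a pickup secures next week's match, but may reduce the volunteer's other activity. Lo et al. (2020, 2024) model this trade-off. Their theorem numbers below refer to the arXiv version.

### 1.1. Background

Call a policy *extreme* if in each period it allows either full adoption or none. Theorem 1 of Lo et al. shows that the optimal myopic decision is extreme. For longer horizons, they find the optimum when adoption does not reduce engagement (their Theorem 2) and when the market is sufficiently thick (their Theorem 3).

In the remaining case, they report that computed optima were always extreme. They also prove a guarantee for the no-adoption policy (their Theorem 4), which becomes vacuous in thin markets. This leaves a natural question:

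*Is the long-run optimal policy always extreme?*

### 1.2. Contributions

**Extending the Myopic Structure:** Theorem 1 proves that all optimal policies are extreme under a condition on the primitives alone. It places no restriction on the horizon or on market thickness.

**Showing That the Structure Can Fail:** Theorem 2 answers the question negatively. Any prescribed fraction can be the unique optimal first decision, even under the discounting assumption of Lo et al. When $g$ is small, the two theorems meet exactly at $\delta A^2=1$ (Corollary 1).

**A Guarantee for Every Market:** Theorem 3 gives an approximation factor that does not depend on the initial state. In the example for which Lo et al. certify a factor of $0.704$ for no adoption at one initial state, it certifies $0.983$ for the myopic policy at every initial state.

### 1.3. Related Literature

The model, and the monotone comparison of trajectories used for Theorem 3, are due to Lo et al. Their derivation of the matching function builds on Mastin and Jaillet (2013). Lian and van Ryzin (2021) and Ekbatani and Caldentey (2026) study platform growth with monetary levers.

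Computing second variations through adjoint variables is standard (Bryson and Ho 1975). The scale $\delta^{-1/2}$ also arises in the smoothness theory of concave growth models (Santos 1991), although the problem here is not concave. The telescoping step in Theorem 3 is a performance-difference argument, as in Kakade and Langford (2002).

## 2. Model

### 2.1. Model Dynamics

We use the deterministic model of Lo et al. Period $t$ has $d_t$ donations, $v_t$ volunteers and $k_t$ adopted pairs. Multiplying all quantities by their compatibility parameter $c$ lets us take $c=1$. The number of matches is then
$$m_t=F(d_t,v_t,k_t),\qquad F(d,v,k)=d+v-\log(e^d+e^v-e^k).$$

The primitives are as follows.

- Unmatched donations, unmatched volunteers and adopting volunteers drop out at rates $\beta$, $\alpha$ and $\gamma$.
- Volunteers in one-time matches have net dropout rate $\alpha-\alpha'$.
- Each match recruits $\beta'-\beta$ donations and $\gamma'$ volunteers in expectation.

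Write
$$p=1-\beta,\quad b=\beta',\quad q=1-\alpha,\quad a=\alpha'+\gamma',\quad \rho=1-\gamma,\quad g=\gamma-\alpha+\alpha'.$$
An adoption level $z_t\in[0,1]$ leads to
$$d_{t+1}=pd_t+bm_t,\qquad v_{t+1}=qv_t+(a-gz_t)m_t,\qquad k_{t+1}=\rho z_tm_t.$$

We assume $0\le\beta\le1$, $\beta'>\beta$, $\gamma'\ge0$, $\gamma<1$ and $0\le\gamma\le\alpha\le1$. Lo et al. report that $\alpha>\gamma$ holds in their data. We also assume $g>0$, since their Theorem 2 settles the case $g\le0$. These assumptions give $a-g\ge0$. Define
$$\theta=g/\rho,\qquad \omega=q\theta\le g,\qquad G=q+a,\qquad A=\max\{p+b,\,G\}>1.$$

A state is *feasible* if $d,v>0$ and $0\le k\le\min\{d,v\}$. At such a state, $F>0$ and $k\le F\le\min\{d,v\}$. It follows that the dynamics preserve feasibility.

### 2.2. Platform Optimization Problem

Given a feasible initial state, a horizon $T$ and $\delta\in(0,1]$, the platform solves
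$$\mathrm{OPT}=\max_{z_0,\dots,z_{T-1}\in[0,1]}J,\qquad J=\sum_{t=1}^T\delta^{t-1}m_t.\tag{PD}$$
A policy is extreme if every $z_t$ lies in $\{0,1\}$.

## 3. Main Results

All proofs are in Appendix A.

### 3.1. Characterizing the Curvature of the Matching Function

Let $Z=e^d+e^v-e^k$. The partial derivatives of $F$ in $d$, $v$ and $k$ are
$$f=\frac{e^v-e^k}{Z},\qquad h=\frac{e^d-e^k}{Z},\qquad R=\frac{e^k}{Z}.$$
At feasible states they are nonnegative and sum to one.

**Proposition 1 (Factorization of the Hessian).** *In a direction $(x,y,u)$, the first derivative of $F$ is $\sigma=fx+hy+Ru$, and the second derivative is*
$$H=(x-\sigma)(y-\sigma)+R(x-u)(y-u).$$

Thus concavity requires that the two unmatched pools, or the two sides of the spot market, move in opposite directions.

### 3.2. Optimality of Extreme Policies

**Theorem 1 (Optimal Long-Run Policies Are Extreme).** *Suppose that*
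$$\delta\max\{A,\,1+8\omega\}^2\le1.$$
*Then, for every horizon and feasible initial state, every optimal policy for (PD) is extreme.*

The condition always holds for small $\delta$, so the myopic structure of Lo et al. is a limiting case. When $8\omega\le A-1$, the condition is simply $\delta A^2\le1$.

For example, their instance $\mathcal I_2$ has
$$(\alpha,\alpha',\gamma,\gamma',\beta,\beta')=(0.2,\,0.15,\,0.06,\,0.2,\,0.05,\,0.2),\qquad\delta=0.6.$$
Here $A=1.15$ and $\omega<0.0086$. Theorem 1 therefore proves their numerical observation for this instance, for all horizons and initial states.

The proof shows that $J$ has a positive second derivative in any single decision wherever its first derivative in that decision vanishes. Adoption contributes convexity in the next period and may contribute concavity later. Perturbations can grow like $A^t$, so the later terms can grow like $(\delta A^2)^t$. A Hardy-type inequality controls them up to and including $\delta A^2=1$.

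### 3.3. Optimality of Partial Adoption

**Theorem 2 (Partial Adoption Can Be Uniquely Optimal).** *Fix $\zeta\in(0,1)$. In both cases below, for every sufficiently large $T$, there is an instance whose unique optimal policy is $(\zeta,1,\dots,1)$.*

*(a) The volunteer parameters and $\delta$ are any that satisfy $\alpha<1$, $\delta G<1$ and $\delta G^2>(1+\theta)^2$. The donor parameters $0<\beta<\beta'$ are chosen, and can be taken as small as desired. In particular, $\delta A<1$.*

*(b) $\delta=1$ and $\alpha=\gamma=\gamma'=\beta=0$, while $\alpha'>0$ and $\beta'>0$ are arbitrary.*

In these instances the optimum strictly exceeds the value of every extreme policy. By continuity, this remains true under small changes to the primitives and the initial state.

Both constructions begin with few volunteers. In (a), the concavity comes from a growing volunteer pool that competes for a nearly fixed set of donations. In (b), it comes from adoption raising the number of donations while lowering the number of volunteers.

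With the volunteer parameters of $\mathcal I_2$, part (a) applies for $0.78\le\delta\le0.86$. Theorem 1 applies for $\delta\le0.756$ whenever $\beta'-\beta\le0.15$. This gap closes as $g\to0$.

**Corollary 1 (Sharp Threshold).** *Fix $\delta\in(0,1]$ and $\Gamma>1$. The following are equivalent.*

*(i) There is $g_0>0$ such that every instance with $A\le\Gamma$ and $g\le g_0$ has only extreme optimal policies.*

*(ii) $\delta\Gamma^2\le1$.*

### 3.4. Long-Run Performance of the Myopic Policy

The myopic policy maximizes $m_{t+1}$ in each period $t$. By Theorem 1 of Lo et al., it can be taken to be extreme. Let $\tilde J$ be its value.

**Theorem 3 (Thickness-Free Guarantee).** *Suppose $\delta A<1$, and let $\bar k=\log(1+1/\theta)/(\gamma+\beta'-\beta)$. For every horizon and feasible initial state,*
$$\mathrm{OPT}-\tilde J\le\frac{\delta\omega}{1-\delta A}\min\Big\{\tilde J,\ \frac{\bar k}{1-\delta}\Big\}.$$
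*In particular,*
$$\frac{\tilde J}{\mathrm{OPT}}\ge\frac{1-\delta A}{1-\delta A+\delta\omega}.$$

The hypothesis is the one in Theorem 4 of Lo et al. The first bound in the minimum covers thin markets, and the second makes the relative loss vanish in thick ones. For $\mathcal I_2$ the ratio exceeds $0.983$. Appendix A.6 gives instances in which the guaranteed relative loss is attained up to a factor of $1+g$.

## 4. Conclusion

The all-or-nothing structure of the myopic problem extends to the long run, but not universally. When the engagement cost of adoption is small, the dividing line is exactly $\delta A^2=1$.

Two questions remain. We have not determined whether the term $1+8\omega$ can be removed from Theorem 1. We also give no guarantee for extreme policies when $\delta A\ge1$.

## Appendix A. Omitted Details from Section 3

We write $s^+=\max\{s,0\}$ and $s^-=\max\{-s,0\}$.

### A.1. Proof of Proposition 1

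Along the given direction, $Z'/Z=x+y-\sigma$ and $Z''/Z=(1-f)x^2+(1-h)y^2-Ru^2$. Hence
$$H=(x+y-\sigma)^2-(1-f)x^2-(1-h)y^2+Ru^2.$$
Subtracting $(x-\sigma)(y-\sigma)$ leaves $xy-\sigma(x+y)+fx^2+hy^2+Ru^2$. This is the average of $(x-s)(y-s)$ over $s=x,y,u$ with weights $f,h,R$. It therefore equals $R(x-u)(y-u)$. ∎

### A.2. Derivatives of the Objective

Fix $z_1,\dots,z_{T-1}$ and set $z_T=1$. Put $a_t=a-gz_t\ge0$ and $r_t=\rho z_t$. We regard $J$ as a function of $k_1=\rho m_0z_0$.

Let $x_t,y_t,u_t,\sigma_t$ be the derivatives of $d_t,v_t,k_t,m_t$ with respect to $k_1$. Then $(x_1,y_1,u_1)=(0,-\theta,1)$, and
$$\sigma_t=f_tx_t+h_ty_t+R_tu_t,\qquad(x_{t+1},y_{t+1},u_{t+1})=(px_t+b\sigma_t,\ qy_t+a_t\sigma_t,\ r_t\sigma_t).\tag{1}$$
All coefficients are nonnegative. A solution that is componentwise nonnegative, or nonpositive, at some time therefore stays so.

Define nonnegative shadow prices by $D_{T+1}=V_{T+1}=K_{T+1}=0$ and
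$$\lambda_t=\delta^{t-1}+bD_{t+1}+a_tV_{t+1}+r_tK_{t+1},$$
$$D_t=\lambda_tf_t+pD_{t+1},\qquad V_t=\lambda_th_t+qV_{t+1},\qquad K_t=\lambda_tR_t.$$
Suppose a forcing term $e_t$ is added to $\sigma_t$ in (1). Backward induction shows that every solution satisfies
$$\sum_{s=t}^T\delta^{s-1}\sigma_s=D_tx_t+V_ty_t+K_tu_t+\sum_{s=t}^T\lambda_se_s.\tag{2}$$

The second derivatives of the trajectory solve (1) with zero initial data and forcing $H_t$. Here $H_t$ is the expression of Proposition 1 in period $t$. Thus
$$J'=K_1-\theta V_1=\lambda_1\sigma_1-\omega V_2,\qquad J''=\sum_{t=1}^T\lambda_tH_t.\tag{3}$$
Applying the first formula from period $t-1$ onward shows that $\partial J/\partial z_{t-1}$ has the sign of $K_t-\theta V_t$.

### A.3. Proof of Theorem 1

It suffices to prove that $J'=0$ implies $J''>0$. This excludes an optimal $z_0\in(0,1)$. The same argument applied to the remaining horizon excludes any later fractional decision.

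Put $B=\delta^{-1/2}$, $\varepsilon=B-1$ and $\Lambda=B/\varepsilon=1+1/\varepsilon$. The hypothesis says that $A\le B$ and $8\omega\le\varepsilon$. We have
$$\lambda_t\le D_t+V_t+K_t\le\delta^{t-1}+B(D_{t+1}+V_{t+1}+K_{t+1}),$$
so by induction
$$\lambda_t\le D_t+V_t+K_t\le\delta^{t-1}\Lambda.\tag{4}$$

Assume $J'=0$, and let $L=\lambda_1\sigma_1=\omega V_2\ge0$. Since $K_1\ge L$ and $K_1>0$,
$$\lambda_1H_1=L(\theta+\sigma_1)+(1+\theta)K_1>(1+2\theta)L.\tag{5}$$

If $L=0$, then $(x_2,y_2,u_2)=(0,-\omega,0)$. All $\sigma_t$ are then nonpositive with discounted sum zero, so they vanish. Hence $H_t=0$ for $t\ge2$, and $J''>0$.

From now on let $L>0$. This forces $T\ge2$, $q>0$ and $\sigma_1>0$. By (5), it is enough to show that $-\sum_{t\ge2}\lambda_tH_t\le(1+2\theta)L$.

**Step 1: The sign pattern.** Let $S_t=\sum_{s<t}\delta^{s-1}\sigma_s$, so that $S_{T+1}=0$. Substituting $b\sigma_s=x_{s+1}-px_s$ gives
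$$bS_t=\delta^{t-2}x_t+(1-\delta p)\sum_{s=2}^{t-1}\delta^{s-2}x_s\qquad(t\ge2).\tag{6}$$
Since $x_2>0$, some later $x_t$ must be negative. Let $\tau+1$ be the first such index. Then $2\le\tau\le T$ and $\sigma_\tau<0$.

We claim that $y_t<0$ for $t\le\tau$. Otherwise, at the first $t\le\tau$ with $y_t\ge0$, we would have $\sigma_{t-1}>0$. Then $(x_t,y_t,u_t)\ge0$, which contradicts $x_{\tau+1}<0$. It follows that $(x_t,y_t,u_t)\le0$ for all $t>\tau$.

Let $I=\{2\le t\le\tau:\sigma_t\le x_t\}$, which contains $\tau$. Suppose $t\in I$ and $t<\tau$.

- If $\sigma_t\ge0$, then $x_{t+1}\ge(p+b)\sigma_t\ge u_{t+1}$.
- If $\sigma_t<0$, then $x_{t+1}\ge0\ge u_{t+1}$.

Since also $y_{t+1}<0\le x_{t+1}$, we get $t+1\in I$. Thus $I$ is an interval $\{t_1,\dots,\tau\}$, and $\sigma_t>x_t\ge0$ for $2\le t<t_1$.

**Step 2: A lower envelope.** For $t\ge2$, define $n_t=\omega+\varepsilon\sum_{s<t}\sigma_s^-$. We claim that
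$$x_t,\ y_t,\ u_t,\ \sigma_t\ \ge\ -n_t.\tag{7}$$
This holds at $t=2$. The bound on $\sigma_t$ follows from the other three, since $\sigma_t$ is their weighted average. For the induction step, $a_t\le B-q$ and $\sigma_t^-\le n_t$ give
$$y_{t+1}\ge-qn_t-(B-q)\sigma_t^-\ge-n_t-\varepsilon\sigma_t^-.$$
The same calculation applies to $x_{t+1}$. Finally, $u_{t+1}\ge-\sigma_t^-\ge-n_t$.

**Step 3: The concavity in one period.** Fix $t\ge2$ and suppress the index. Let $\varphi(s)=(x^+-s)(s+n)$. This function is concave and is nonnegative on $[-n,x^+]$, an interval that contains both $x$ and $y$. Hence
$$-(x-s)(y-s)\le\varphi(s)^+\qquad\text{for all }s.$$

If $u\le x^+$, Jensen's inequality gives $R\varphi(u)\le f\varphi(x)+h\varphi(y)+R\varphi(u)\le\varphi(\sigma)$. If $u>x^+$, then $\varphi(u)^+=0$. In both cases, Proposition 1 yields $-H\le2\varphi(\sigma)^+$.

Expand $\varphi(\sigma)$ separately for $\sigma\le0$ and $\sigma>0$. Using Step 1, we obtain
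$$-H_t\le2\sigma_t^-(n_t-\sigma_t^-)+2\cdot\mathbf 1_{\{t\in I\}}\,x_t(n_t+\sigma_t^+).\tag{8}$$

**Step 4: The total donation perturbation.** We show that
$$\sum_{t\in I}x_t\le2\omega/\varepsilon.\tag{9}$$
Put $s_t=\delta^{2-t}S_t$ and $w_t=x_t/b$. Then $s_{t+1}=B^2s_t+\sigma_t$ and $w_{t+1}=pw_t+\sigma_t$. By (2), $S_t=-(D_tx_t+V_ty_t+K_tu_t)$. Together with (4), (6) and (7), this gives
$$0\le w_t\le s_t\le n_t/(B\varepsilon)\qquad(2\le t\le\tau).$$

Let $\kappa=1+1/B$ and define the potential $\Psi_t=n_t/(B\varepsilon)-s_t+\kappa w_t$. For $t\in I$, we use $\sigma_t^+\le x_t$, $B^2-1\ge\kappa\varepsilon$ and $B-p\ge b$ to get
$$\Psi_{t+1}-\Psi_t=\frac{\sigma_t^+}{B}-(B^2-1)s_t-\kappa(1-p)w_t\le\frac{x_t}{B}-\kappa(B-p)w_t\le-x_t.$$

Moreover, $\Psi_\tau\ge w_\tau\ge x_\tau/B$. Since $n_{t_1}=\omega$, we also have
$$\Psi_{t_1}\le\frac{\omega}{B\varepsilon}+\frac{s_{t_1}}{B}\le\frac{2\omega}{B\varepsilon}.$$
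Therefore $\sum_{t\in I}x_t\le(\Psi_{t_1}-\Psi_\tau)+B\Psi_\tau\le B\Psi_{t_1}$, which proves (9).

**Step 5: Summation.** Split $\sigma=\sigma^\oplus-\sigma^\ominus$ into two nonnegative sequences.

- $\sigma^\oplus_1=\sigma_1$, and $\sigma^\oplus$ continues by (1) from $(b,a_1,r_1)\sigma_1$ at time 2.
- $\sigma_1^\ominus=0$, and $\sigma^\ominus$ continues by (1) from $(0,\omega,0)$ at time 2.

By (2), both have discounted sum $L$. In particular, $\sum_t\delta^{t-1}\sigma_t^\pm\le L$. We now bound three sums.

*First,* let $\xi_t=\delta^{(t-1)/2}\sigma_t^-$. By Cauchy–Schwarz,
$$\sum_{t\ge2}\delta^{t-1}\sigma_t^-(n_t-\omega)=\varepsilon\sum_{j\ge1}B^{-j}\sum_t\xi_t\xi_{t-j}\le\sum_t\xi_t^2.$$
The terms $\sigma_t^-(n_t-\sigma_t^-)$ are nonnegative, so (4) gives
$$\sum_{t\ge2}\lambda_t\sigma_t^-(n_t-\sigma_t^-)\le\Lambda\omega L.\tag{10}$$

*Second,* $x_t\le b\sum_{s<t}p^{t-1-s}\sigma_s^+$ and $\delta b\le(1-\delta p)/B$. Hence
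$$\omega\sum_{t\in I}\lambda_tx_t\le\omega\Lambda\frac{\delta b}{1-\delta p}L\le\frac{\omega L}{\varepsilon}.\tag{11}$$

*Third,* fix $t\in I$ and let $N_t=\sum_{s<t}\delta^{s-1}\sigma_s^-$. By (4) and $B\delta\le1$, we have $\lambda_t(n_t-\omega)\le N_t$. Applying (2) to $\sigma^\oplus$, and then using $S_t\ge0$, gives
$$\lambda_t\sigma_t^+\le\lambda_t\sigma_t^\oplus\le\sum_{s\ge t}\delta^{s-1}\sigma_s^\oplus\le L-\sum_{s<t}\delta^{s-1}\sigma_s^+\le L-N_t.$$
Combined with (9), these inequalities yield
$$\sum_{t\in I}\lambda_tx_t(n_t-\omega+\sigma_t^+)\le\frac{2\omega L}{\varepsilon}.\tag{12}$$

Substituting (10)–(12) into (8), we conclude that
$$-\sum_{t\ge2}\lambda_tH_t\le\Big(2\omega+\frac{8\omega}{\varepsilon}\Big)L\le(1+2\theta)L.\qquad∎$$

### A.4. Proof of Theorem 2

For $R\in(0,1)$ and small $\nu>0$, start from $d_0=-\log R$ and $k_0=v_0=\nu$. In case (a), take $\beta=\nu$ and $\beta'=2\nu$.

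Fix $T$ and let $\nu\to0$. Then $d_t\to d_0$ and $v_t,k_t,m_t\to0$. Consequently $(f_t,h_t,R_t)\to(0,h,R)$, where $h=1-R$. The sensitivities and shadow prices of A.2 converge to those of a *limit system* with these weights, with $p=1$, and with $b=0$ in case (a). All convergence is uniform over policies and over $R$ in compact subsets of $(0,1)$.

Steps 1 and 2 concern the limit system with $z_t=1$ for $t\ge1$. Put $\bar a=a-g$.

**Step 1: Only the first decision is indifferent.** In the limit system $D_t=0$. Let $\lambda^{(j)}$ and $V^{(j)}$ denote $\delta^{1-t}\lambda_t$ and $\delta^{1-t}V_t$ at $t=T+1-j$. Starting from zero at $j=0$,
$$\lambda^{(j)}=1+\delta\bar aV^{(j-1)}+\delta\rho R\lambda^{(j-1)},\qquad V^{(j)}=h\lambda^{(j)}+\delta qV^{(j-1)}.$$
It follows that
$$\sum_{j\ge1}V^{(j)}w^{j-1}=\frac{h}{(1-w)(1-\delta\mu_1w)(1-\delta\mu_2w)},$$
where $\mu_1\ge q\ge\mu_2>0$ are the roots of
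$$\chi(\mu)=(\mu-q)(\mu-\rho R)-\bar ah\mu.$$

We use an elementary fact. Let $(e_i)_{i\ge0}$ be positive with $e_{i+1}/e_i$ nonincreasing, and let $E_i=\sum_{l\le i}\eta^le_{i-l}$ with $\eta>0$. Then $E_i/e_i$ is strictly increasing, because each $e_{i-l}/e_i$ is nondecreasing in $i$ and a positive term is added at each step. Hence $\eta E_{i-1}/E_i=1-e_i/E_i$ is strictly increasing.

Applying this fact twice shows that $V^{(j-1)}/V^{(j)}$ is strictly increasing in $j$. Since $h\lambda^{(j)}/V^{(j)}=1-\delta qV^{(j-1)}/V^{(j)}$, the ratio $V^{(j)}/\lambda^{(j)}$ is strictly increasing too. With $\phi_j(R)=R\lambda^{(j)}-\theta V^{(j)}$, we conclude that
$$\phi_T(R)=0\quad\Longrightarrow\quad\phi_j(R)>0\ \text{ for all }1\le j<T.\tag{13}$$
Also, $\phi_T$ is a polynomial in $R$ with $\phi_T(0)<0<\phi_T(1)$.

**Step 2: Concavity at indifference.** Let $C_T=\sum_t\lambda_tH_t$ in the limit system. We show that $C_T\to-\infty$ along any choice of zeros $R^{[T]}\in(0,1)$ of $\phi_T$.

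*Case (a).* Here $x_t=0$, and $(y_t,u_t)$ evolves by the nonnegative matrix
$$M=\begin{pmatrix}q+\bar ah&\bar aR\\ \rho h&\rho R\end{pmatrix}.$$
Its eigenvalues are $\mu_1$ and $\mu_2$, and its row sums are at most $G$. Thus $\delta\mu_1\le\delta G<1$.

By (2), $\lambda^{(j)}$ is a partial sum of a nonnegative series that starts with $1$ and is dominated by $\sum_i(\delta G)^i$. It therefore converges uniformly in $R$, and $V^{(j)}/\lambda^{(j)}\to h/(1-\delta q)$ uniformly. Hence $R^{[T]}\to R^*\in(0,1)$, where
$$R^*(1-\delta q)=\theta(1-R^*).$$

Let $B=\delta^{-1/2}>1$. At $R=R^*$, using $B(1-\delta q)\ge B-q$ and $\theta\rho=g$,
$$\frac{\chi(B)}{hB}=B-q-\bar a+\theta(B-\rho)\frac{B-q}{B(1-\delta q)}\le B(1+\theta)-G<0.$$
Thus $\mu_1>B>1\ge\mu_2$.

Solving (1) gives
$$\sum_{t\ge1}\sigma_tw^{t-1}=\frac{R(1-qw)-\theta h}{(1-\mu_1w)(1-\mu_2w)}.$$
At $R^*$ the numerator is $R^*q(\delta-w)$, which is nonzero at $w=1/\mu_1$. Consequently
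$$\mu_1^{1-t}(\sigma_t,y_t,u_t)\to\bar\sigma\,(1,\hat y,\hat u),\qquad\bar\sigma\ne0.$$
Here $\hat u=\rho/\mu_1\in(0,1)$ and $h\hat y+R\hat u=1$, so $\hat y>1$. By Proposition 1,
$$\mu_1^{2-2t}H_t\to\bar\sigma^2\big[(1-\hat y)+R\hat u(\hat u-\hat y)\big]<0.$$

The dominant eigenvalue is simple, so this convergence is uniform for $R$ near $R^*$. Since $\delta^{t-1}\le\lambda_t\le\delta^{t-1}/(1-\delta G)$ and $\delta\mu_1^2>1$, we obtain $C_T\to-\infty$.

*Case (b).* Here $q=\rho=1$ and $\bar a=0$. With $\sigma_0=1$, the solution of (1) is
$$y_t=-\theta,\qquad\sigma_t=(1+\theta)R^t-\theta,\qquad u_t=\sigma_{t-1},\qquad x_t=b\sum_{1\le s<t}\sigma_s.$$
Also $\lambda_t=\sum_{s=t}^TR^{s-t}$. Therefore
$$C_T=(1+\theta)\sum_{t=1}^T\Big(\sum_{s=t}^TR^s\Big)(\sigma_t+\sigma_{t-1}-2x_t).$$

The equation $\phi_T=0$ says that $T^{-1}\sum_{t=1}^TR^t=\theta/(1+\theta)$. By monotonicity in $R$, we get $-T\log R^{[T]}\to\ell$, where $\ell>0$ solves $\int_0^1e^{-\ell r}dr=\theta/(1+\theta)$.

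The function $X(s)=\int_0^s\big((1+\theta)e^{-\ell r}-\theta\big)dr$ is strictly concave and vanishes at $0$ and $1$. It is therefore positive on $(0,1)$. Convergence of Riemann sums gives
$$T^{-3}C_T\to-2b(1+\theta)\int_0^1X(s)\int_s^1e^{-\ell r}\,dr\,ds<0.$$

**Step 3: Returning to $\nu>0$.** Fix $T$ so large that $C_T<0$ at every zero of $\phi_T$ in $(0,1)$. Choose $0<R_-<R_+<1$ with $\phi_T(R_-)<0<\phi_T(R_+)$.

For small $\nu$, the intermediate value theorem gives $R(\nu)\in[R_-,R_+]$ such that $\partial J/\partial z_0=0$ at the policy $(\zeta,1,\dots,1)$. Along some sequence $\nu\to0$, the values $R(\nu)$ converge to a zero of $\phi_T$. For small $\nu$ in this sequence, uniform convergence has two consequences.

1. Let $2\le t\le T$. By (13), $\partial J/\partial z_{t-1}>0$ at every policy with $z_t=\dots=z_{T-1}=1$. By backward induction, every optimal policy has $z_1=\dots=z_{T-1}=1$.
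2. Since $C_T<0$, the function $z_0\mapsto J(z_0,1,\dots,1)$ is strictly concave on $[0,1]$.

That function is stationary at $\zeta$. Hence $(\zeta,1,\dots,1)$ is the unique optimal policy. ∎

### A.5. Proof of Corollary 1

If $\delta\Gamma^2\le1$, apply Theorem 1 with $g_0=(\Gamma-1)/8$.

Suppose $\delta\Gamma^2>1$ and $\delta<1$. Choose $G$ with $\delta^{-1/2}<G<\min\{\Gamma,1/\delta\}$. Set $\alpha=\alpha'=1/2$, $\gamma=g$ and $\gamma'=G-1$. Theorem 2(a) then applies for all small $g$. When $\delta>1/4$ we may take $G<2$, so that all these parameters are probabilities.

If $\delta=1$, apply Theorem 2(b) with $\alpha'$ and $\beta'$ small. ∎

### A.6. Proof of Theorem 3

We begin with a comparison. Suppose one feasible state exceeds another by at most $e\ge0$ in each coordinate. The partial derivatives of $F$ are nonnegative and sum to one on the convex feasible set, so its matches exceed the other's by at most $e$. After a common decision, the excess in each coordinate is at most $Ae$. Under common decisions, the discounted excess in matches from that period onward is therefore at most $e/(1-\delta A)$.

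Use tildes for the myopic trajectory. Let $O_t$ be the largest value of $\sum_{s>t}\delta^{s-t-1}m_s$ achievable from the myopic state in period $t$. Then $O_0=\mathrm{OPT}$ and $O_T=0$. A policy attaining $O_t$ produces
$$d_{t+1}=\tilde d_{t+1},\qquad m_{t+1}\le\tilde m_{t+1},\qquad v_{t+1}\le\tilde v_{t+1}+\theta\tilde k_{t+1}.$$

Apply its remaining decisions to the myopic state in period $t+1$ as well. In period $t+2$, the first trajectory exceeds the second by at most $\omega\tilde k_{t+1}$ in each coordinate. Hence
$$O_t\le\tilde m_{t+1}+\delta O_{t+1}+\frac{\delta\omega}{1-\delta A}\tilde k_{t+1}.$$
Telescoping gives
$$\mathrm{OPT}-\tilde J\le\frac{\delta\omega}{1-\delta A}\sum_{t=1}^T\delta^{t-1}\tilde k_t.$$

Since $\tilde k_t\le\tilde m_t$, the sum is at most $\tilde J$. If $\tilde k_t>0$, myopic optimality requires $R_t\ge\theta h_t$, which means $\tilde d_t-\tilde k_t\le\log(1+1/\theta)$. On the other hand,
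$$\tilde d_t-\tilde k_t\ge(p+b-\rho)\tilde m_{t-1}\ge(\gamma+\beta'-\beta)\tilde k_t.$$
Thus $\tilde k_t\le\bar k$, and the sum is also at most $\bar k/(1-\delta)$. ∎

**Near-tightness.** Let $\alpha=\gamma=\gamma'=0$ and $\alpha'=g$, with $\delta(1+g)<1$. Use the initial state and donor parameters of case (a) in A.4, with $h<1/(1+g)$. Theorem 3 bounds the relative loss $1-\tilde J/\mathrm{OPT}$ by $\delta g/(1-\delta)$.

Because $R>\theta h$, the myopic policy always adopts fully when $\nu$ is small. Then $\tilde v_t=\nu$, so $\tilde J\le\nu/(1-\delta)$. Without adoption, $m_t/\nu\to h(1+g)(1+gh)^{t-1}$ as $\nu\to0$.

Now let $h\uparrow1/(1+g)$, and then let $T\to\infty$. In the limit, the relative loss is at least
$$\frac{\delta g}{(1+g)(1-\delta)}.$$
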